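# Global solution and relaxation of a charged gas around a Kerr–Newman black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a collisionless gas of massive, charged test particles outside a Kerr–Newman black hole. All particle charges and all black hole parameters are allowed, including extremal ones. We prove that a single action-angle chart covers the bound region of phase space, which turns the formal general solution of Sarbach and Zannias into a global one there. Next, we show that for every compactly supported Lipschitz initial datum, the current density and stress-energy tensor converge pointwise off the symmetry axis to those of a stationary state, at a rate $t^{-\alpha}$. The exponent $\alpha>0$ is an absolute constant, and no condition is imposed on the orbits that meet the support. To our knowledge, both results are new even for neutral particles on Kerr. As an application, we determine all stationary distribution functions on the bound region.

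## 1. Introduction

A dilute plasma near a black hole is described by a distribution function which solves the Liouville equation. Some of its particles fall into the hole and some escape, while others stay on bound orbits forever. Without collisions, the bound component can settle down only because neighbouring orbits drift out of phase. It is natural to ask what the final state is, and how fast the observables approach it.

For a Kerr–Newman background, Sarbach and Zannias [1] used Carter's separation of the Hamilton–Jacobi equation [2] to write the general solution in terms of new symplectic coordinates. They point out that their result is formal: the coordinates are multi-valued, and the necessary periodicity conditions are left undetermined. The individual orbits are classified in [3], and stationary accretion is studied in [4].

The closest later work is by Rioseco and Sarbach [5], who treat neutral particles on bound orbits of a subextremal Kerr black hole. Building on [6, 7], they construct action-angle variables near each invariant torus and leave open whether these form a global chart. They prove a strong Jeans theorem, and they show that observables smeared over phase space converge, without a rate. Rates are known on Schwarzschild, for data on non-bound orbits [8] and for spherically symmetric data supported where a monotonicity condition holds [9]. A rate for a rotating hole faces two obstacles. The action-angle variables are singular at the boundary of the bound region, and numerical evidence indicates that the frequency map degenerates in its interior [10].

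In this article we go beyond these results in three ways.

1. The action variables label the bound tori one-to-one. This gives the global general solution on the bound region and answers the question left open in [5] (Theorem 1).
2. The observables converge pointwise off the axis, at a polynomial rate, for arbitrary compactly supported Lipschitz data (Theorem 2).
3. Mixing and the strong Jeans theorem hold for every Kerr–Newman black hole and every particle charge (Corollaries 1 and 2).

From [5] we borrow the parameter $\eta$ of Lemma 3 and the idea of continuing non-degeneracy analytically from distant orbits. Removing a neighbourhood of the degenerate orbits before integrating by parts is a familiar device, see [11]. We control the size of the removed set through the structure of parametric integrals [12, 13]. The use of o-minimality to bound oscillatory integrals appears, for example, in [14].

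We use units with $G=c=1$ and the signature $(-,+,+,+)$. A prime denotes $\partial/\partial r$ unless stated otherwise, $|A|$ is the Lebesgue measure of a set $A$, and $\mathbb T=\mathbb R/2\pi\mathbb Z$.

## 2. Geometry of the phase space

In this section we write the Liouville equation in Hamiltonian form and describe the set of bound orbits.

### 2.1 The constants of motion

Let $M>0$ and $a^2+Q^2\le M^2$. The metric and the electromagnetic potential are

$$
g=-\frac{\Delta}{\rho^2}(dt-a\sin^2\!\vartheta\,d\varphi)^2+\frac{\sin^2\!\vartheta}{\rho^2}\big(a\,dt-(r^2+a^2)d\varphi\big)^2+\rho^2\Big(\frac{dr^2}{\Delta}+d\vartheta^2\Big),
$$

$$
A=-\frac{Qr}{\rho^2}(dt-a\sin^2\!\vartheta\,d\varphi).
$$

Here $\rho^2=r^2+a^2\cos^2\vartheta$, $\Delta=(r-M)^2-\delta^2$ and $\delta=\sqrt{M^2-a^2-Q^2}$. The sign of $A$ is opposite to the one in [1]. We work in the exterior $r>r_+:=M+\delta$. The particles have mass $m>0$ and charge $q$, and we set $e:=qQ/m$.

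Let $p$ be the canonical momentum per unit mass. The future mass shell is $\mathbb R_t\times\mathcal P$, where $\mathcal P=T^*\Sigma$ and $\Sigma=(r_+,\infty)\times S^2\subset\mathbb R^3$. The Liouville equation says that $f$ is transported by the Hamiltonian flow of the energy $E=-p_t$ on $\mathcal P$. This flow is complete.

The energy, the azimuthal angular momentum $\ell$ and the Carter constant $K$ are analytic functions on $\mathcal P$ which Poisson-commute [2]. We write $I=(E,\ell,K)$. They satisfy

$$
p_\varphi=\ell,\qquad p_\vartheta^2+\zeta^2+a^2\cos^2\vartheta=K,\qquad \Delta p_r^2+r^2-\frac{P^2}{\Delta}=-K, \tag{1}
$$

where

$$
\zeta:=\frac{\ell}{\sin\vartheta}-aE\sin\vartheta,\qquad P:=E(r^2+a^2)-a\ell-er .
$$

The momentum is future directed exactly when $P>0$. We also define

$$
R:=P^2-\Delta(r^2+K),\qquad D:=\frac{(r^2+a^2)P}{\Delta}+a\zeta\sin\vartheta .
$$

Along an orbit, $D$ is $\rho^2$ times the derivative of $t$ with respect to proper time. Hence $D>0$, and $|dr/dt|=\sqrt R/D$. The Jacobian of the last two equations in (1) with respect to $(E,K)$ has absolute value $2D$.

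With $z=\cos\vartheta$, $\beta=a^2(1-E^2)$ and $B=K+2aE\ell-a^2E^2$, the polar equation reads $|p|^2_{S^2}+\beta z^2=B$. Equivalently,

$$
\sin^2\!\vartheta\;p_\vartheta^2=Z(z):=(1-z^2)(B-\beta z^2)-\ell^2 . \tag{2}
$$

Note that $Z(0)=K-(\ell-aE)^2$, and that $Z(0)\ge0$ on every orbit with $E^2\le1$.

### 2.2 The radial motion

For $K>0$ put

$$
v=r-M,\qquad u=\sqrt\Delta,\qquad s=\sqrt{r^2+K},\qquad V=us,\qquad h=P-V .
$$

Then $R=h(h+2V)$, and the motion takes place where $h\ge0$.

**Lemma 1.** *For $K>0$ and $r>r_+$:*

*(i) $V'''>0$, $V''<2$ and $V'>2r-M$;*

*(ii) $0<(u/s)'\le v/(us)$;*

*(iii) $v<\sqrt3\,u$ wherever $V''\ge0$.*

*Proof.* Let $\Upsilon=vs^2-ru^2=vK+r(Mv+\delta^2)>0$. Using $u'=v/u$, $u''=-\delta^2/u^3$, $s'=r/s$ and $s''=K/s^3$, we find

$$
\Big(\frac us\Big)'=\frac{\Upsilon}{us^3},\qquad V'''=\frac{3\Upsilon(\delta^2s^4+Ku^4)}{u^5s^5}.
$$

This gives (ii) and $V'''>0$. At infinity $V$ has a Laurent expansion $r^2-Mr+O(1)$. Thus $V''$ increases to $2$, and $V'-(2r-M)$ decreases to $0$, which proves (i).

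For (iii), let $y=r^2/s^2<1$. Multiplying $V''\ge 0$ by $u/s$ gives

$$
\frac{\delta^2}{u^2}\le\frac{2vr}{s^2}+\frac{u^2K}{s^4}<2y+y(1-y)<2 .
$$

Now use $v^2/u^2=1+\delta^2/u^2$. ∎

A *well* is an interval $(r_1,r_2)$, with $r_+<r_1<r_2<\infty$, on which $h>0$ and whose endpoints are simple zeros of $h$. Since $h'''<0$, the function $h$ has at most three zeros in $(r_+,\infty)$, counted with multiplicity. So there is at most one well. If $E<1$, then $h\to-\infty$ at infinity, and the same count shows that a well exists if and only if $h$ is negative at some radius and positive at a larger one.

**Lemma 2.** *Let $I$ be the constants of an orbit, with $K>0$, and suppose that $h$ has a well. Then $e<M$ and $0<E<1$. If $\ell=0$, then also $K>2a^2$.*

*Proof.* At the maximum of $h$ in the well, Lemma 1(i) gives $2E\le V''<2$ and $e=2Er-V'<M$.

At $r=r_1$ we have $rh'-h>0$. Since $u\le v$, this gives

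$$
E(r^2-a^2)+a\ell>rV'-V=\frac{rvs}{u}-\frac{uK}{s}\ge\frac{r^3+MK}{s}. \tag{3}
$$

For any angle $\vartheta$ reached by the orbit, the left side equals $E(r^2-a^2\cos^2\vartheta)+a\zeta\sin\vartheta$, and $|a\zeta|\le M\sqrt K$. The right side exceeds $M\sqrt K$, because $\sqrt K(s-\sqrt K)\le r^2/2$ and $r>M$. Hence $E>0$.

If $\ell=0$, then (3) gives $r^2-a^2>r^3/s\ge r^2-K/2$. ∎

### 2.3 The bound region

Define the open semialgebraic set

$$
\Omega:=\{I:\ K>(\ell-aE)^2\ \text{and $h$ has a well}\}.
$$

For $I\in\Omega$, let $\mathbb T_I\subset\mathcal P$ be the set of points with constants $I$ and $r\in[r_1,r_2]$. The *bound region* is $\mathcal P_b:=\bigcup_{I\in\Omega}\mathbb T_I$. Lemma 6 below shows that it contains almost every bound orbit.

By Lemma 2, $\beta\ge0$ on $\Omega$, and $B-\beta=K-a^2>0$ if $\ell=0$. Therefore $Z$ has exactly two zeros $\pm z_0$ in $[-1,1]$. They are simple, and $z_0=1$ only if $\ell=0$. In that case $|p|_{S^2}\ne0$ at the poles.

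It follows that the polar and azimuthal equations define a regular two-torus in $T^*S^2$, while the radial equation defines a regular circle. Since $D\ne0$, each $\mathbb T_I$ is a three-torus on which $dE$, $d\ell$ and $dK$ are independent.

**Lemma 3.** *If $e\ge M$, then $\Omega$ is empty. If $e<M$, then $\Omega$ is nonempty and connected.*

*Proof.* The first claim follows from Lemma 2. Let $e<M$, and replace $\ell$ by $\eta=(\ell-aE)/\sqrt K\in(-1,1)$. Then $h=r^2(E-W)$, where

$$
W=\frac{V+a\eta\sqrt K+er}{r^2},\qquad Y:=r^3W'=rV'-2V-2a\eta\sqrt K-er .
$$

We have $Y''=rV'''>0$. At infinity, $Y=(M-e)r+O(1)$ and $W\to1$.

If $Y\ge0$ everywhere, there is no well. Otherwise $Y<0$ exactly on a bounded interval $(\bar r_1,\bar r_2)$, and a well exists exactly for $E$ in the nonempty interval

$$
W(\bar r_2)<E<\min\{1,W(\bar r_1)\}.
$$

So it suffices to show that the open set $\mathcal D=\{(\eta,K):\inf_rY<0\}$ is nonempty and connected.

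Differentiation at fixed $r$ and $\eta$ gives

$$
2K\,\partial_KY=Y-r\Big(Y'+\frac{Ku'}{s}-rsu''\Big).
$$

The minimum of $Y$ is attained at a point where $Y'\ge0$. Indeed, $Y\to+\infty$ at $r_+$ if $\delta>0$, and $Y$ is smooth up to $r_+$ if $\delta=0$. At that point $2K\partial_KY<Y$, since $u'>0$ and $u''\le0$. Thus a negative minimum stays negative as $K$ increases.

Finally, $Y/\sqrt K\to ru'-2u-2a\eta$ as $K\to\infty$. For a large fixed $r$ this limit is negative, uniformly in $\eta$. Hence $\mathcal D$ contains a strip $K>K_0$, and every point of $\mathcal D$ is joined to this strip by increasing $K$. ∎

## 3. The general solution on the bound region

Throughout this section $e<M$. We construct the global chart and then show that its frequency map is non-degenerate almost everywhere.

### 3.1 The action variables

For $I\in\Omega$ define

$$
J_1=\frac1\pi\int_{r_1}^{r_2}\frac{\sqrt R}{\Delta}\,dr,\qquad J_2=|\ell|+\frac1\pi\int_{-z_0}^{z_0}\frac{\sqrt Z}{1-z^2}\,dz,\qquad J_3=\ell . \tag{4}
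$$

The function $J_1$ is analytic, because it is a contour integral around $[r_1,r_2]$. So is $J_2$, even across $\ell=0$, because

$$
J_2=\frac1{2\pi i}\oint\frac{\sqrt{-Z}}{z^2-1}\,dz . \tag{5}
$$

Here the contour encloses $[-1,1]$ and no further zero of $Z$, and the root is positive just to the right of $z_0$. The residues at $z=\pm1$ supply the term $|\ell|$.

**Proposition 1.** *The map $I\mapsto J$ is an analytic diffeomorphism of $\Omega$ onto an open set $\mathcal A\subset\mathbb R^3$.*

*Proof.* We have

$$
\partial_KJ_2=\frac1{2\pi}\int_{-z_0}^{z_0}\frac{dz}{\sqrt Z}>0,\qquad \partial_EJ_2=\frac1{2\pi}\int_{-z_0}^{z_0}2a\zeta\sin\vartheta\,\frac{dz}{\sqrt Z}.
$$

Let a dot denote $d/dE$ at fixed $J_2$ and $\ell$. Since $\zeta^2\le K$, we get $|\dot K|\le2|a|\sqrt K$. In the well $P\ge us$, and therefore

$$
\dot J_1=\frac1\pi\int_{r_1}^{r_2}\frac{P(r^2+a^2)-\Delta\dot K/2}{\Delta\sqrt R}\,dr>0 . \tag{6}
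$$

Thus the map is a local diffeomorphism. It suffices to prove injectivity for $\ell\ne0$, since two points with the same image would have neighbours with the same image and $\ell\neq 0$.

Fix $\ell\ne0$ and $J_2>|\ell|$. For each $E\in(0,1)$, the polar integral in (4) increases from $0$ to $\infty$ as $K$ increases from $(\ell-aE)^2$ to $\infty$. This determines a smooth curve $K=K(E)$. By (6), we only need to show that the values of $E$ for which $h$ has a well form an interval.

Along the curve, Lemma 1(ii) gives

$$
\dot h=r^2+a^2-\frac{\dot K}{2}\frac us\ge r^2+a^2-|a|u>0,\qquad
\dot h'=2r-\frac{\dot K}2\Big(\frac us\Big)'\ge2r-|a|\frac vu .
$$

We claim that $\mu(E):=\sup_rh'$ is nondecreasing. If $\delta=0$, then $u=v$ and $\dot h'>0$ for all $r$. If $\delta>0$, the concave function $h'$ tends to $-\infty$ at both ends of $(r_+,\infty)$. It has a single non-degenerate maximum, at which $V''=2E>0$. Lemma 1(iii) gives $\dot h'>0$ there, which proves the claim.

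Suppose that there are wells at $E_1<E_2$, and let $E\in[E_1,E_2]$. Then $\mu(E)>0$, so $h'>0$ exactly on an interval $(\bar r_1,\bar r_2)$ with $r_+\le\bar r_1<\bar r_2<\infty$. A well exists if and only if $h(\bar r_1)<0<h(\bar r_2)$.

Locally in $E$ we can fix a radius $\bar r$ in this interval and write

$$
h(\bar r_1)=\min_{[r_+,\bar r]}h,\qquad h(\bar r_2)=\max_{[\bar r,\infty)}h .
$$

Since $\dot h>0$, both values are nondecreasing in $E$. The first is negative at $E_2$, and the second is positive at $E_1$. Hence there is a well at $E$. ∎

### 3.2 The global chart

By Proposition 1, $E=H(J)$ for an analytic function $H$ on $\mathcal A$. The frequencies are $\omega=\partial H/\partial J$.

**Theorem 1.** *There are angles $\psi=(\psi^1,\psi^2,\psi^3)$ such that $(\psi,J):\mathcal P_b\to\mathbb T^3\times\mathcal A$ is an analytic symplectic diffeomorphism. The solutions of the Liouville equation on $\mathbb R\times\mathcal P_b$ are exactly the functions*

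$$
f=G\big(\psi-\omega(J)\,t,\;J\big), \tag{7}
$$

*where $G$ is an arbitrary function on $\mathbb T^3\times\mathcal A$. The solution is $C^k$ if and only if $G$ is.*

*Proof.* For $\ell\ne0$, the $J_i$ are the integrals of $p_j\,dx^j/2\pi$ over a basis of cycles of $\mathbb T_I$. These cycles are the radial loop, the polar loop followed by $\operatorname{sign}\ell$ turns in $\varphi$, and one turn in $\varphi$. By the Liouville–Arnold theorem [15], the Hamiltonian flows of the $J_i$ define a free and transitive action of $\mathbb T^3$ on $\mathbb T_I$. The period lattice depends continuously on $I$, so this remains true for $\ell=0$.

On each torus choose the point

$$
r=r_1,\qquad p_r=0,\qquad\vartheta=\pi/2,\qquad p_\vartheta=-\sqrt{Z(0)},\qquad\varphi=0 .
$$

These points form an analytic section. It is Lagrangian, since $p_r$, $\vartheta$ and $\varphi$ are constant on it. Let $\psi$ be the flow parameters measured from this section. Then $(\psi,J)$ is symplectic, and it is bijective by Proposition 1. Hamilton's equations become $d\psi/dt=\omega$ and $dJ/dt=0$, which gives (7). ∎

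We shall need the angles explicitly for $\ell\neq0$. Parametrize $\mathbb T_I$ by the map $\Xi(\chi,I)$, $\chi\in[0,2\pi]^3$, defined by

$$
r=\frac{r_1+r_2}2-\frac{r_2-r_1}2\cos\chi_1,\qquad z=z_0\sin\chi_2,\qquad\varphi=\chi_3,
$$

where $p_r$ has the sign of $\sin\chi_1$ and $p_\vartheta$ has the sign of $-\cos\chi_2$. Write $R=(r-r_1)(r_2-r)\tilde R$ and $Z=(z_0^2-z^2)\tilde Z$. Differentiating the generating function $\int p_j\,dx^j$ gives

$$
\psi^i(\chi,I)=\sum_{b=1}^3\frac{\partial I_b}{\partial J_i}\int_0^\chi\left(\frac{\partial_bR\;d\chi_1}{2\Delta\sqrt{\tilde R}}+\frac{\partial_bZ\;d\chi_2}{2(1-z^2)\sqrt{\tilde Z}}+\partial_b\ell\;d\chi_3\right), \tag{8}
$$

where $\partial_b=\partial/\partial I_b$ is taken at fixed $r$ and $z$. The coefficients of this one-form are continuous in $\chi$.

### 3.3 Non-degeneracy of the frequencies

If $a=0$, then $J_2=\sqrt K$ and $H$ does not depend on $J_3$. Accordingly, we set $n=3$ if $a\ne0$ and $n=2$ if $a=0$. Let $\mathsf H$ be the matrix $(\partial^2H/\partial J_i\partial J_j)_{i,j\le n}$.

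**Proposition 2.** *$\det\mathsf H\neq0$ almost everywhere on $\Omega$.*

*Proof.* By analyticity and Lemma 3, it is enough to find one point where $\det\mathsf H\ne0$. Write $\Lambda=J_2$ and $J_1=F(E,\Lambda,\ell)$. Then $\omega=(1,-F_\Lambda,-F_\ell)/F_E$. So $\mathsf H$ is invertible exactly when the Hessian of $F$ in its first $n$ variables is.

Formula (5) is analytic across $E=1$, where it gives $\Lambda^2=B$. Hence $K$ is an analytic function of $(E,\Lambda,\ell)$ near $E=1$, with $K=\Lambda^2-2a\ell+a^2$ at $E=1$. Put $\nu=M-e>0$. At $E=1$,

$$
-\frac R{r^2}=c_2-2\nu r-\frac{2c_1}r+\frac{c_0}{r^2},
$$

where

$$
c_2=\Lambda^2+Q^2-e^2,\qquad c_1=M\Lambda^2-(2M-e)a\ell+\nu a^2,\qquad c_0=(a^2+Q^2)K-a^2(a-\ell)^2 .
$$

Take $\Lambda$ large and $|\ell|\le\Lambda/2$, and let $\mathcal C$ be the circle $|r|=\Lambda^2/4\nu$. On $\mathcal C$ we have $-R/(\Lambda r)^2=1-2\nu r/\Lambda^2+O(\Lambda^{-2})$, so $R$ has exactly two zeros inside $\mathcal C$. Moreover, $h<0$ at $r=\Lambda^2/4\nu$ and $h>0$ at $r=\Lambda^2/\nu$.

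For $E$ slightly below $1$ there is therefore a well outside $\mathcal C$, and $I\in\Omega$. Deforming the contour around the well gives $F=F_0+F_1$, with

$$
F_0=\frac{M(2E^2-1)-eE}{\sqrt{1-E^2}},\qquad F_1=-\frac1{2\pi i}\oint_{\mathcal C}\frac{\sqrt{-R}}{\Delta}\,dr .
$$

Here $F_0$ comes from the residue at infinity, and the root in $F_1$ is positive at $r=\Lambda^2/4\nu$. The function $F_1$ is analytic across $E=1$, whereas $d^2F_0/dE^2\to\infty$ as $E\to1$. It thus suffices to show that, at $E=1$, the Hessian of $F_1$ in $(\Lambda,\ell)$ is invertible if $a\ne0$, and that $\partial_\Lambda^2F_1\ne0$ if $a=0$.

Set $E=1$. The substitution $r=\Lambda^2\tilde r$ shows that $F_1/\Lambda$ is analytic in $(1/\Lambda,\ell/\Lambda)$, also at $1/\Lambda=0$. So its expansion may be differentiated. With $X=c_2-2\nu r$, the number $-F_1$ is, up to $O(\Lambda^{-5})$, the constant Laurent coefficient on $\mathcal C$ of

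$$
\Big[X^{1/2}+\Big(\frac{c_0}{2r^2}-\frac{c_1}r\Big)X^{-1/2}-\frac{c_1^2}{2r^2}X^{-3/2}\Big]\Big[1+\frac{2M}r+\frac{4M^2-a^2-Q^2}{r^2}\Big].
$$

The binomial series gives

$$
\begin{aligned}
F_1&=-c_2^{1/2}+\frac{2M\nu}{c_2^{1/2}}+\frac{\nu c_1}{c_2^{3/2}}-\frac{3\nu^2c_0}{4c_2^{5/2}}+\frac{\kappa_1}{\Lambda^3}+O(\Lambda^{-4})\\
&=-\Lambda+\frac\kappa\Lambda-\frac{\nu(2M-e)a\ell}{\Lambda^3}+\frac{3\nu^2a^2\ell^2}{4\Lambda^5}+\frac{\kappa_2}{\Lambda^3}+O(\Lambda^{-4}).
\end{aligned}
$$

The constants $\kappa_1$ and $\kappa_2$ do not depend on $\Lambda$ or $\ell$, and

$$
2\kappa=6M\nu+e^2-Q^2\ge\nu(5M-e)>0 .
$$

Up to errors smaller by a factor $1/\Lambda$, the second derivatives are

$$
\partial_\Lambda^2F_1=\frac{2\kappa}{\Lambda^3},\qquad\partial_\Lambda\partial_\ell F_1=\frac{3\nu(2M-e)a}{\Lambda^4},\qquad\partial_\ell^2F_1=\frac{3\nu^2a^2}{2\Lambda^5}.
$$

The first of these settles the case $a=0$. For $a\ne0$, using $(2M-e)^2=4M\nu+e^2$, the determinant is

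$$
-\frac32\,a^2\nu^2\,\big(18M\nu+5e^2+Q^2\big)\,\Lambda^{-8}+O(\Lambda^{-9}),
$$

which is nonzero for large $\Lambda$. ∎

## 4. Relaxation of the observables

In this section $e$ is arbitrary. We first show that the orbits on which the preceding construction is badly conditioned fill a polynomially small set. We then estimate the observables.

### 4.1 A sublevel set estimate

Here "subanalytic" means globally subanalytic. This class contains the semialgebraic functions and the restrictions of sine and cosine to bounded intervals. A function is *constructible* if it is a polynomial in subanalytic functions and logarithms of positive subanalytic functions. We use the following published results.

**(A)** If $\Phi(y,z)$ is constructible and integrable in $z$ for every $y$, then $\int\Phi(y,z)\,dz$ is constructible [13, Theorem 1.3]; see also [12].

**(B)** If $\Phi(y,\lambda)$ is constructible and tends to $0$ as $\lambda\to\infty$ for every $y$, then there is one $c>0$ such that $\Phi(y,\lambda)=O(\lambda^{-c})$ for every $y$ [13, Proposition 1.5].

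**(C)** Constructible functions are *definable* in the o-minimal structure $\mathbb R_{\mathrm{an,exp}}$ [16]. Definability is preserved by algebraic operations, composition, differentiation and suprema. A definable $C^1$ function has finitely many critical values. In a definable family of functions of one variable, each domain splits into a uniformly bounded number of points and intervals on which the function is continuous and monotone.

In particular, members of such a family which are bounded by $\lambda$ have total variation at most $C\lambda$.

**Lemma 4.** *Let $\Phi(y,z)$ be constructible on a subanalytic set $U$ whose fibres $U_y$ are bounded. There is $c>0$ such that, for every $y$,*

$$
\big|\{z\in U_y:\ 0<|\Phi(y,z)|<\varepsilon\}\big|=O(\varepsilon^c)\qquad(\varepsilon\to0).
$$

*Proof.* If $\Phi$ is subanalytic, this measure is constructible by (A) and tends to zero, so (B) applies.

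In general, write $\Phi=\sum_\gamma b_\gamma\,\tau^\gamma$, where $\tau_i=\log g_i$ and the $b_\gamma$ and $g_i$ are subanalytic. Order the monomials by degree and then lexicographically, and use induction on the leading monomial $\tau^\gamma$.

On $\{b_\gamma=0\}$ the induction hypothesis applies. Elsewhere, $|\Phi|<\varepsilon$ implies $|b_\gamma|<\sqrt\varepsilon$ or $|\Phi/b_\gamma|<\sqrt\varepsilon$. So we may assume $b_\gamma=1$. After removing a subanalytic set with null fibres, we may also assume that the fibres are open and that all the functions involved are $C^1$ in $z$.

Each $\partial\Phi/\partial z_i$ is then a polynomial in $\tau$ with subanalytic coefficients and a smaller leading monomial. We cover $\{0<|\Phi|<\varepsilon\}$ by three kinds of sets.

- The part where $0<|\partial\Phi/\partial z_i|<\sqrt\varepsilon$ for some $i$ is controlled by the induction hypothesis.
- The part where $|\partial\Phi/\partial z_i|\ge\sqrt\varepsilon$ meets each line parallel to the $z_i$-axis in a bounded number of intervals, by (C). Each has length at most $2\sqrt\varepsilon$, so the measure is $O(\sqrt\varepsilon)$.
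- The part where $\nabla_z\Phi=0$ is empty for small $\varepsilon$, by (C).

This proves the lemma. ∎

We apply this with $z=I$ in a box $\mathfrak B=[-b,b]^3$. The parameter $y$ consists of $M,a,Q,e,b$ and two radii $r_+<r_*<r^*$. Call a function $S\ge0$ of $I$ and $y$ *moderate* if

$$
|\{I\in\mathfrak B:\ S>\lambda\}|=O(\lambda^{-c})\qquad(\lambda\to\infty)
$$

for every $y$, with $c>0$ independent of $y$. Sums and products of moderate functions are moderate.

If $\Phi$ is constructible and nonzero for almost every $I$, then $1/|\Phi|$ is moderate by Lemma 4. For any constructible $\Phi$, the function $|\Phi|$ is moderate too. Indeed, $|\log g|\le g+1/g$ shows that $|\Phi|$ is bounded by a subanalytic $\Phi_1\ge1$, and Lemma 4 applies to $1/\Phi_1$.

Call $I$ *exceptional* if one of the following holds:

- $\ell=0$, $E^2=1$, $K=0$ or $K=(\ell-aE)^2$;
- $R$ has a multiple zero in $(r_+,\infty)$;
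- $I\in\Omega$ and $\det\mathsf H=0$.

The exceptional values form a null set. For the second condition, note that $K$ must be a critical value of the rational function $P^2/\Delta-r^2$, which is nonconstant if $E^2\ne1$. For the third, use Proposition 2.

For non-exceptional $I$, let $[r_{\min},r_{\max}]$ be the smallest interval which contains $[r_*,r^*]$ and all zeros of $R$ in $(r_+,\infty)$. Put

$$
\mathcal T(I)=2\int_{[r_{\min},r_{\max}]\cap\{R>0\}}\Big(\frac{(r^2+a^2)|P|}{\Delta}+|a|\sqrt{|K|}\Big)\frac{dr}{\sqrt R}.
$$

Define $S=1+\mathcal T$ outside $\Omega$. On $\Omega$ define

$$
S=1+\mathcal T+\Big\|\frac{\partial J}{\partial I}\Big\|+\Big\|\frac{\partial I}{\partial J}\Big\|+\|\mathsf H^{-1}\|+\sup_{\chi\in[0,2\pi]^3}\Big(|\Xi|+|\psi|+\Big|\det\frac{\partial\psi}{\partial\chi}\Big|\Big). \tag{9}
$$

Here $\psi$ is the real-valued expression (8), and $|\Xi|$ is the Euclidean norm on $\mathcal P\subset\mathbb R^6$. On the exceptional set, put $S=\infty$.

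**Lemma 5.** *The function $S$ is definable and moderate.*

*Proof.* By (A), the functions $\mathcal T$ and $J_i$ and the integrals in (8) are constructible. Together with (C), this shows that $S$ is definable.

Outside a null set, the derivatives of $J$ are constructible as well. So the entries of the three matrices in (9) are quotients of constructible functions whose denominators are nonzero almost everywhere, by Propositions 1 and 2. They are therefore moderate.

The map $\Xi$ and the coefficients of the one-form in (8) are subanalytic and bounded in $\chi$. Their suprema over $\chi$ are finite subanalytic functions. The last term in (9) is bounded by a polynomial in these suprema and $\|\partial I/\partial J\|$. ∎

**Lemma 6.** *An orbit outside $\mathcal P_b$ with non-exceptional $I$ has at most one radial turning point. If it lies in $r_*\le r\le r^*$ at times $t_1$ and $t_2$, then $|t_1-t_2|\le\mathcal T(I)$.*

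*Proof.* Two turning points would bound a well. Lemma 2 would then give $0<E<1$, hence $K>(\ell-aE)^2$, and the orbit would lie in $\mathcal P_b$.

Between $t_1$ and $t_2$, the radius therefore stays in $[r_{\min},r_{\max}]$ and takes each value at most twice. Now integrate $|dt/dr|=D/\sqrt R$. ∎

### 4.2 The decay theorem

Use the fibre coordinates $\xi=(p_r,p_\vartheta,p_\varphi/\sin\vartheta)$. For a locally Lipschitz function $w$ on $\mathcal P$, define the observable

$$
\mathcal O_w[f](x)=\int f(x,\xi)\,w(x,\xi)\,d^3\xi .
$$

The invariant volume element of the mass hyperboloid is a constant multiple of $d^3\xi/D$. Hence the components of the current density, the stress-energy tensor and all higher moments, in any smooth stationary frame, are of this form.

Given an initial datum $f_0$, let $f(t)$ be the solution. Define $\bar f$ on $\mathcal P_b$ as the average of $f_0$ over $\psi^1,\dots,\psi^n$, and set $\bar f=0$ elsewhere. This is a stationary solution, and it vanishes if $e\ge M$.

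**Theorem 2.** *There is an absolute constant $\alpha>0$ with the following property. Let $M>0$, $a^2+Q^2\le M^2$ and $e\in\mathbb R$. Let $f_0$ be Lipschitz with compact support in $\mathcal P$, let $w$ be locally Lipschitz, and let $r_+<r_*<r^*$. Then there is a constant $C$ such that*

$$
\big|\mathcal O_w[f(t)](x)-\mathcal O_w[\bar f](x)\big|\le\frac{C}{\sin\vartheta}\,(1+|t|)^{-\alpha} \tag{10}
$$

*for all $t\in\mathbb R$ and all $x=(r,\vartheta,\varphi)$ with $r_*\le r\le r^*$ and $0<\vartheta<\pi$.*

*Proof.* Enlarge $[r_*,r^*]$ so that it contains the radial extent of $\operatorname{supp}f_0$, and choose $\mathfrak B$ to contain $I(\operatorname{supp}f_0)$. Only momenta with $I(x,\xi)\in\mathfrak B$ contribute. By (1), they lie in a bounded set independent of $x$. Both $f(t)$ and $\bar f$ are bounded by $\sup|f_0|$, so we may assume $|t|>1$.

Let $c\le1$ be an exponent for $S$, let $1\le\lambda<|t|$, and let $N\ge1$ be an integer. Below, $C$ is independent of $x$, $t$, $\lambda$ and $N$.

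*Step 1: removing a small set.* By (1), the map $\xi\mapsto I$ is at most four-to-one, and

$$
\Big|\det\frac{\partial I}{\partial\xi}\Big|=\frac{2\Delta}{D}\,|\xi_1\xi_2|\sin\vartheta . \tag{11}
$$

Discard the momenta with $\min(|\xi_1|,|\xi_2|)<\lambda^{-c/3}$. They have measure at most $C\lambda^{-c/3}$. Of the rest, discard those with $S>\lambda$. By (11) and Lemma 5, these have measure at most $C\lambda^{2c/3}\lambda^{-c}/\sin\vartheta$.

At the remaining points outside $\mathcal P_b$, we have $\mathcal T\le\lambda<|t|$, so $f(t)=0=\bar f$ by Lemma 6. It remains to integrate over the set $\mathcal G$ of remaining momenta in $\mathcal P_b$. This set is definable.

*Step 2: truncating the Fourier series.* Let $G(\psi,I)$ be $f_0$ in the chart of Theorem 1. The vector field $\partial/\partial\psi^i$ is $\sum_b(\partial J_i/\partial I_b)X_b$, where $X_b$ is the Hamiltonian vector field of $I_b$. The $X_b$ are bounded on $\operatorname{supp}f_0$. Thus $G(\cdot,I)$ has Lipschitz constant at most $C\lambda$ when $S\le\lambda$.

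The Fejér mean of order $N$ therefore approximates $G(\cdot,I)$ uniformly to within $C\lambda N^{-1/2}$. Its modes with $k_1=\dots=k_n=0$ approximate $\bar f$ to the same accuracy. Hence, on $\mathcal G$,

$$
f(t)-\bar f=\sum_k\theta_k\,\hat G_k(I)\,e^{ik\cdot(\psi-\omega t)}+O(\lambda N^{-1/2}). \tag{12}
$$

Here $0\le\theta_k\le1$, and the sum runs over $k\in\mathbb Z^3$ with $\max_i|k_i|\le N$ and $(k_1,\dots,k_n)\ne0$.

*Step 3: the amplitudes.* The Fourier coefficients are

$$
\hat G_k(I)=\frac1{(2\pi)^3}\int_{[0,2\pi]^3}f_0(\Xi(\chi,I))\,e^{-ik\cdot\psi(\chi,I)}\Big|\det\frac{\partial\psi}{\partial\chi}\Big|\,d^3\chi .
$$

Consider a segment in $\mathcal G$ parallel to a $\xi$-axis. For fixed $\chi$, the functions $\Xi$, $\psi$ and $\det\partial\psi/\partial\chi$ along it belong to fixed definable families and are bounded by $\lambda$. By (C), each has variation at most $C\lambda$.

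The same holds for the angle $\psi(x,\xi)$ of the point itself, computed from (8) with $\chi\in[0,2\pi)^3$. Since $f_0$ and $w$ are Lipschitz, the amplitude $A_k=w\,\hat G_k\,e^{ik\cdot\psi}$ satisfies

$$
\sup|A_k|+\operatorname{Var}A_k\le CN\lambda^2 \tag{13}
$$

on the segment.

*Step 4: the phases.* For each $k$ in (12), we have $|\nabla_J(k\cdot\omega)|\ge1/\lambda$ on $\mathcal G$, because $\|\mathsf H^{-1}\|\le\lambda$. Moreover $\|\partial I/\partial J\|\le\lambda$, and (11) gives $\|(\partial I/\partial\xi)^{-1}\|\le C\lambda/\sin\vartheta$. Therefore

$$
|\nabla_\xi(k\cdot\omega)|\ge\frac{\sin\vartheta}{C\lambda^3}\qquad\text{on }\mathcal G. \tag{14}
$$

Split $\mathcal G$ into three definable sets $\mathcal G_i$, according to which $|\partial(k\cdot\omega)/\partial\xi_i|$ is largest. By (C), a line parallel to the $\xi_i$-axis meets $\mathcal G_i$ in a bounded number of points and segments on which this derivative is monotone. The bound is uniform, because $k$, $x$, $\lambda$ and the line are parameters of one definable family.

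On such a segment, integration by parts gives van der Corput's estimate

$$
\Big|\int A_k\,e^{-itk\cdot\omega}\,d\xi_i\Big|\le\frac{C\,(\sup|A_k|+\operatorname{Var}A_k)}{|t|\,\inf|\partial(k\cdot\omega)/\partial\xi_i|}.
$$

By (13) and (14), each term of (12) contributes at most $CN\lambda^5/(|t|\sin\vartheta)$ to the observable.

*Step 5: conclusion.* There are $O(N^3)$ terms, so the left side of (10) is at most

$$
\frac C{\sin\vartheta}\Big(\lambda^{-c/3}+\frac{\lambda}{N^{1/2}}+\frac{N^4\lambda^5}{|t|}\Big).
$$

Choosing $\lambda=|t|^{1/22}$ and $N=\lceil\lambda^4\rceil$ proves (10) with $\alpha=c/66$. By Lemma 5, $c$ does not depend on any of the parameters. ∎

**Remark 1.** The Liouville measure is $\sin\vartheta\,dr\,d\vartheta\,d\varphi\,d^3\xi$. The factor $1/\sin\vartheta$ in (10) is therefore harmless for fluxes through spheres and for spatial averages, which converge at the rate $t^{-\alpha}$.

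### 4.3 An upper bound on the exponent

The next result shows that decay faster than every power is impossible in general. The mechanism is the fallback of nearly parabolic orbits, known from tidal disruptions [17].

**Proposition 3.** *If $e<M$, there is a smooth, compactly supported $f_0\ge0$ for which the current density violates (10) for every $\alpha>5/3$.*

*Proof.* At $I=(1,a,0)$ we have $h=r(r-e-u)\ge\nu r$. Fix a small $K_0>0$. For $I$ near $I_0=(1,a,K_0)$,

$$
h=(E-1)r^2+h_1,\qquad \nu r/2\le h_1\le Cr\quad\text{on }[r_+,\infty).
$$

If $E\ge1$, then $h>0$ everywhere. If $E<1$, then $h>0$ from the horizon out to a first zero at $r\ge\nu/(2(1-E))$, and $R\le Cr^3$ on this interval.

Let $f_0$ be supported near an outgoing point with constants $I_0$, and positive at that point. Then $\bar f=0$. The particles with $E\ge1$ escape, and almost all of those with $E<1$ turn around and fall into the hole. Since $|dt/dr|=D/\sqrt R\ge r^{1/2}/C$ at large $r$, their return takes a time of at least $(1-E)^{-3/2}/C$.

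Fix a sphere between the horizon and the support. The particles with $0<1-E<t^{-2/3}/C$ cross it, inwards, after time $t$. Since $dE\neq0$ at the chosen point, their number is at least $t^{-2/3}/C$ for large $t$. No particle crosses the sphere outwards at positive times.

If (10) held with $\alpha>5/3$, the flux integrated from $t$ to $\infty$ would be $O(t^{1-\alpha})=o(t^{-2/3})$, a contradiction. ∎

## 5. Application: Mixing and stationary distribution functions

We now remove the regularity assumptions on the data and determine which of the solutions (7) are stationary.

**Corollary 1 (Mixing).** *If $f_0\in L^{\mathsf p}(\mathcal P)$ with $1<\mathsf p<\infty$, then $f(t)$ converges weakly to $\bar f$ in $L^{\mathsf p}(\mathcal P)$ as $|t|\to\infty$.*

*Proof.* For compactly supported Lipschitz $f_0$ and $w$, integrating (10) over $x$ gives $\int(f(t)-\bar f)\,w\to0$. Such functions are dense in $L^{\mathsf p}$ and in its dual. The flow acts isometrically, and $f_0\mapsto\bar f$ is a contraction, so the claim follows. ∎

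**Corollary 2 (Strong Jeans theorem).** *Let $f$ be a measurable stationary solution on $\mathcal P_b$. If $a\ne0$, then $f$ agrees almost everywhere with a function of $(E,\ell,K)$. If $a=0$, it agrees almost everywhere with a function of $E$ and the angular momentum vector. Conversely, all such functions are stationary solutions.*

*Proof.* Multiply $\arctan f$ by the indicator function of a compact set of actions. The product is stationary and lies in $L^2$, so it equals its own average by Corollary 1. Hence $f$ is independent of $\psi^1,\dots,\psi^n$.

For $a\ne0$ this is the claim. For $a=0$, the flows of $J_1$ and $J_2$ preserve $E$ and the angular momentum vector. The level sets of these quantities in $\mathcal P_b$ are connected two-tori, so they coincide with the orbits of the two flows. The converse is immediate. ∎

**Remark 2.** In the formal solution of [1], a stationary distribution function may depend on two of the multi-valued coordinates, called $Q^2$ and $Q^3$ there. Corollary 2 shows that, on the bound region of a rotating hole, single-valuedness excludes both. In particular, every stationary gas on bound orbits is then axisymmetric.

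## 6. Conclusions

We have obtained the general solution of the Liouville equation on the bound region of any Kerr–Newman exterior in one global chart. This region is nonempty exactly when $qQ<mM$. For any compactly supported Lipschitz datum, the observables relax to those of the averaged distribution function at a polynomial rate with a universal exponent. The support may meet plunging, escaping, marginally bound and separatrix orbits, as well as orbits at which the frequency map degenerates.

The proof gives no numerical value for $\alpha$, and Proposition 3 only bounds it from above. The pointwise estimate is not uniform at the symmetry axis or at the horizon, and the self-fields of the gas have been neglected. Determining the optimal exponent remains open.
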